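\documentclass[12pt,a4paper,reqno]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=2.9cm]{geometry}
\allowdisplaybreaks
\DeclareMathOperator{\rk}{rk}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\HH}{\mathcal H}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\large\bf The Kazhdan-Lusztig polynomials of paving and $q$-paving matroids}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The Kazhdan-Lusztig polynomials and $Z$-polynomials of sparse paving matroids are real-rooted, those of general matroids need not be, and the paving case is open. We settle the $q$-analogue of the paving case. For every prime power $q$, both polynomials of every $q$-paving matroid have only negative zeros, with no restriction on the rank, the corank or the hyperplanes. For $q$-niform matroids we also prove strict interlacing in consecutive ranks. For ordinary paving matroids we find an obstruction: real-rootedness would improve Fisher's inequality for Steiner systems of large strength by an arbitrarily large factor.
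\end{abstract}

\emph{AMS Classification 2020:} 05B35, 26C10, 05A30, 05B05

\section{Introduction}

This paper has two aims. The first is to prove the real-rootedness conjectures for Kazhdan-Lusztig polynomials and $Z$-polynomials for the $q$-analogues of all paving matroids. The second is to show what a proof for ordinary paving matroids would have to imply. We begin with the background.

Let $M$ be a loopless matroid of rank $d$ with lattice of flats $L(M)$. Its Kazhdan-Lusztig polynomial $P_M(t)$ was defined by Elias, Proudfoot, and Wakefield \cite{EPW}, and its $Z$-polynomial by Proudfoot, Xu, and Young \cite{PXY}. By \cite[Theorem 2.2]{BV}, they are determined by the following conditions:
\begin{itemize}
\item $P_M(t)=1$ if $d=0$, and $\deg P_M(t)<d/2$ if $d>0$.
\item $Z_M(t)=\sum_{F\in L(M)}t^{\rk F}P_{M/F}(t)$ satisfies $t^dZ_M(t^{-1})=Z_M(t)$.
\end{itemize}
The linear coefficient of $P_M(t)$ is the number of hyperplanes minus the number of atoms \cite{EPW}. All coefficients are nonnegative, by a theorem of Braden, Huh, Matherne, Proudfoot, and Wang \cite{BHMPW}.

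Gedeon, Proudfoot, and Young \cite{GPYs} conjectured that the zeros of $P_M(t)$ are negative, and the same was conjectured for $Z_M(t)$ in \cite{PXY}. Gao, Lu, Xie, Yang, and Zhang \cite{GLXYZ} proved both statements for uniform matroids of corank between $2$ and $15$. Both are now known for sparse paving matroids, by work of Zhang \cite{Zhang} and of Xie and Zhang \cite{XZ}. Both are false in general, by the examples of Cheng and Liu \cite{CL} and Eberhardt \cite{Eb}. Paving matroids, whose hyperplanes may have any size, are the natural next class.

Let $q$ be a prime power, let $m\ge1$ and $d\ge2$, and put $n=m+d$ and $V=\mathbb F_q^n$. Let $\HH$ be a family of proper subspaces of $V$, each of dimension at least $d-1$, such that every $(d-1)$-dimensional subspace lies in exactly one of them. The subspaces of dimension at most $d-2$, the members of $\HH$, and $V$ are the flats of a matroid of rank $d$ on the points of $\mathbb P(V)$. We call it a \emph{$q$-paving matroid}. With subsets in place of subspaces, which we call the case $q=1$, this is the usual description of paving matroids.

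There are many such matroids. Any family of proper subspaces of dimension at least $d$ that meet pairwise in dimension at most $d-2$ gives one, after the uncovered $(d-1)$-dimensional subspaces are added. By the Veblen--Young theorem, the $q$-paving matroids of rank $d\ge5$, as $q$ varies, are exactly the simple matroids whose flats of corank two are all projective geometries with at least three points on each line.

The \emph{excess} of $H\in\HH$ is $k_H=\dim H-(d-1)$. If every excess is zero, we get the \emph{$q$-niform matroid} of Proudfoot \cite{Pq}, which is the truncation of $\mathbb P(V)$ to rank $d$. We write $P_{m,d}(t)=\sum_i c^i_{m,d}t^i$ and $Z_{m,d}(t)=\sum_i z^i_{m,d}t^i$ for its polynomials, allowing $d=1$ as well. As usual $[a]=1+q+\dots+q^{a-1}$, and $\qb ab$ is the Gaussian binomial coefficient.

Our starting point is the following formula. For $q=1$ it is a form of the relaxation formula of Ferroni, Nasr, and Vecchi \cite{FNV}.

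\begin{thm}\label{thm-formula}
For any $q$-paving matroid $M$ of rank $d\ge3$, we have
\begin{align}
P_M(t)&=P_{m,d}(t)-\qb n{d-1}tP_{1,d-2}(t)+\sum_{H\in\HH}tP_{k_H+1,d-2}(t),\label{eq-P}\\
Z_M(t)&=Z_{m,d}(t)-\qb n{d-1}tZ_{1,d-2}(t)+\sum_{H\in\HH}tZ_{k_H+1,d-2}(t).\label{eq-Z}
\end{align}
These formulas also hold for $q=1$.
\end{thm}

The next two theorems are our main results.

\begin{thm}\label{thm-P}
For any prime power $q$ and any $q$-paving matroid $M$, all zeros of $P_M(t)$ are real and negative.
\end{thm}

\begin{thm}\label{thm-Z}
For any prime power $q$ and any $q$-paving matroid $M$, all zeros of $Z_M(t)$ are real and negative.
\end{thm}

For $d\ge7$ we prove the stronger statement that the coefficients $a_i$ of either polynomial satisfy $a_i^2>4a_{i-1}a_{i+1}$. The closest earlier results we know are the log-concavity of $P_{m,d}(t)$, due to Gao, Li, Xie, Yang, and Zhang \cite{Ind}, and the real-rootedness and interlacing of the $Z$-polynomials of projective geometries \cite{PXY}.

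We also confirm the interlacing conjectures of \cite{GPYs,PXY} for $q$-niform matroids. For $Z$-polynomials, the case $q=1$ is due to Xie and Zhang \cite{XZ}.

\begin{thm}\label{thm-int}
For any prime power $q$, $m\ge1$ and $d\ge2$, the zeros of $P_{m,d-1}(t)$ and $P_{m,d}(t)$ strictly interlace, and so do those of $Z_{m,d-1}(t)$ and $Z_{m,d}(t)$.
\end{thm}

We do not settle the case $q=1$, and our last result explains the difficulty. A Steiner system $S(d-1,\ell,n)$ is a family of $\ell$-subsets of an $n$-set, called blocks, such that each $(d-1)$-subset lies in exactly one block. If $\ell<n$, then Fisher's inequality for the derived $2$-design gives $n\ge(1-o(1))\ell^2$ as $\ell\to\infty$ with $d$ fixed.

\begin{thm}\label{thm-design}
For every $C>1$ there is a $d_0$ with the following property. If $d\ge d_0$ and $P_M(t)$ is real-rooted for all paving matroids $M$ of rank $d$, then there are only finitely many Steiner systems $S(d-1,\ell,n)$ with $\ell<n\le C\ell^2$.
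\end{thm}

We know neither a construction of such systems nor a way to exclude them, so Theorem \ref{thm-design} does not yield a counterexample. The appendix of \cite{CL} mentions formal hyperplane counts that give nonreal zeros, but those counts were shown to be unrealizable.

The paper is arranged as follows. In Section \ref{sec-P} we prove Theorem \ref{thm-formula}, estimate the coefficients of $P_{m,d}(t)$, and show that large hyperplanes cover few subspaces when $q\ge2$. We then deduce Theorem \ref{thm-P} and the first half of Theorem \ref{thm-int}, and end the section with Theorem \ref{thm-design}. Section \ref{sec-Z} treats the $Z$-polynomials.

\section{The Kazhdan-Lusztig polynomials}\label{sec-P}

Unless stated otherwise, $q\ge2$. For $a\ge1$ put
\[
\theta_a=(1-q^{-a})(1-q^{-a-1}),\qquad \varphi(a)=\frac{[a+2]}{[a]}.
\]
The sequence $\theta_a$ increases, with $\theta_1\ge\frac38$, $\theta_2\ge\frac{21}{32}$ and $\theta_3\ge\frac{105}{128}$. The sequence $\varphi(a)$ decreases and exceeds $q^2$. We also have $[a][a+1]=q^{2a+1}\theta_a/(q-1)^2$.

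\subsection{Polynomial coefficients}

\begin{proof}[Proof of Theorem \ref{thm-formula}]
We use induction on $d$, and allow $q=1$. Write $h=\dim H$ and $k=k_H$. Since $\sum_H\qb h{d-1}=\qb n{d-1}$, the right side of \eqref{eq-P} equals
\[
\widetilde P=P_{m,d}+t\sum_H\Bigl(P_{k+1,d-2}-\qb h{d-1}P_{1,d-2}\Bigr).
\]
Its degree is less than $d/2$. If $F$ is a subspace of dimension $j\le d-2$, then $L(M/F)$ is the lattice of a $q$-paving matroid of rank $d-j$ on $V/F$. Its hyperplanes are the spaces $H/F$ with $H\supseteq F$, and neither $m$ nor the excesses change. We apply the induction hypothesis for $1\le j\le d-3$, and use $P_{M/F}=1$ for $j=d-2$. This shows that $\widetilde P+\sum_{F\ne\emptyset}t^{\rk F}P_{M/F}-Z_{m,d}$ is the sum over $H\in\HH$ of
\[
t^{d-1}\Bigl(1-\qb h{d-1}\Bigr)+\sum_{j=0}^{d-3}\qb hj t^{j+1}\Bigl(P_{k+1,d-2-j}-\qb{h-j}{d-1-j}P_{1,d-2-j}\Bigr).
\]
We have $\qb hj\qb{h-j}{d-1-j}=\qb h{d-1}\qb{d-1}j$, and by definition
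\begin{equation}\label{eq-Zdef}
Z_{m,d}=t^d+\sum_{j=0}^{d-1}\qb{m+d}jt^jP_{m,d-j}.
\end{equation}
So the summand equals $tZ_{k+1,d-2}-\qb h{d-1}tZ_{1,d-2}$, which is symmetric about degree $d/2$. The defining conditions now give $\widetilde P=P_M$, and \eqref{eq-Z} follows as well.
\end{proof}

Next we estimate $c^i_{m,d}$. For a partition $\lambda$ of $n$, let $f^\lambda(q)=q^{\sum_r(r-1)\lambda_r}[n]!/\prod_x[h_x]$, where $h_x$ runs over the hook lengths of $\lambda$. The following theorem is due to Gedeon, Proudfoot, and Young for $q=1$, and to Proudfoot for prime powers.

\begin{thm}[\cite{GPYe,Pq}]\label{thm-known}
For $1\le i<d/2$, we have
\[
c^i_{m,d}=\sum_{b=0}^{\min(m-1,\,d-2i-1)}f^{(n-2i-b,\;b+2,\;2^{i-1})}(q).
\]
\end{thm}

Put $D=d-2i-1$ and $A=D+m-b$. Inserting the hook lengths, which are listed in \cite[Section 2.3]{GLXYZ}, and using $q^b[A-b]=[A]-[b]$, we get
\begin{equation}\label{eq-hook}
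c^i_{m,d}=\frac{q^{i(i+1)}[n]!}{[i]![i-1]!}\sum_{b=0}^{\min(m-1,D)}\frac{[A]-[b]}{[A]!\,[b]!\,[A+i][A+i+1][b+i][b+i+1]}.
\end{equation}
In particular, for $1\le i<d/2$,
\begin{equation}\label{eq-K}
K_{d,i}:=c^{i-1}_{1,d-2}=\frac{q^{i(i-1)}[d-1]!}{[i-1]!\,[i]!\,[d-2i-1]!\,[d-i-1][d-i]}.
\end{equation}

\begin{lem}\label{lem-c}
For $m\ge1$ and $1\le i<d/2$, we have $\theta_m\qb n{d-1}K_{d,i}\le c^i_{m,d}\le\qb n{d-1}K_{d,i}$.
\end{lem}

\begin{proof}
Fix $m$ and $D$, and let $d=D+2i+1$ vary with $i$. By \eqref{eq-hook} and \eqref{eq-K},
\[
\pi(i):=\frac{c^i_{m,d}}{\qb n{d-1}K_{d,i}}=\frac{[m+1]!\,[D]!}{q}\sum_{b=0}^{\min(m-1,D)}\frac{[A]-[b]}{[A]!\,[b]!}\,g_b(i)g_b(i+1),
\]
where
\[
g_b(i)=\frac{q^i[D+i]}{[A+i][b+i]}=\frac{q-1}{q^m}\cdot\frac{1-q^{-D-i}}{1-q^{-b-i}}\cdot\frac1{1-q^{-A-i}}.
\]
Since $b\le D$, the sequence $g_b(i)$ decreases to $(q-1)q^{-m}$. Since $A>b$, the sequence $\pi(i)$ decreases too. The formula for the linear coefficient gives $\pi(1)<1$. Finally, the sum of $([A]-[b])/([A]![b]!)$ telescopes to $1/([D]![m-1]!)$. Hence $\pi(i)$ tends to $[m][m+1](q-1)^2q^{-2m-1}=\theta_m$.
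\end{proof}

For $1\le i\le(d-3)/2$ let
\[
\rho_{d,i}=\frac{K_{d,i+1}}{K_{d,i}}=q^{2i}\,\frac{[d-2i-1][d-2i-2]}{[i][i+1]}\,\varphi(d-i-2).
\]
Note that $\rho_{d,1}=K_{d,2}=\qb{d-1}2-[d-1]$. Whenever the ratios involved are defined, we have
\begin{align}
\rho_{d,i}/\rho_{d-1,i}&=\varphi(d-2i-3)\varphi(d-i-2)/\varphi(d-i-3)>q^2,\label{eq-r1}\\
\rho_{d-1,i-1}/\rho_{d,i}&=q^{-2}\varphi(d-2i-2)\varphi(i-1)>q^2,\label{eq-r2}\\
\rho_{d-2,i-1}/\rho_{d,i}&=q^{-2}\varphi(i-1)\varphi(d-i-3)/\varphi(d-i-2)>1.\label{eq-r3}
\end{align}

\subsection{Sizes of hyperplanes}

By Lemma \ref{lem-c}, the first two terms of \eqref{eq-P} together make a nonpositive contribution to each nonconstant coefficient. We must show that the sum over $\HH$ outweighs it.

Let $w_k$ be the proportion of the $(d-1)$-dimensional subspaces that lie in a hyperplane of excess $k$, so that $\sum_kw_k=1$. The next lemma is the standard packing argument for subspace codes (see \cite{EV}), applied to the annihilators of the hyperplanes.

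\begin{lem}\label{lem-pack}
At most one hyperplane has excess $k\ge(m+1)/2$, and $\sum_{k\ge(m+1)/2}w_k<q^{-(d-1)}$. If $j=m+1-2k$ satisfies $1\le j\le d-1$, then $w_k\le q^{-k(d-1-j)}$.
\end{lem}

\begin{proof}
Distinct hyperplanes $H,H'$ meet in dimension at most $d-2$, so $H+H'$ has codimension at most $m-k_H-k_{H'}$. This gives the uniqueness. The first bound follows from $\qb{n-1}{d-1}/\qb n{d-1}<q^{-(d-1)}$.

For the same reason, a subspace of codimension $j$ contains at most one hyperplane of excess $k$. Such a hyperplane has codimension $k+j$, so it lies in $\qb{k+j}j$ subspaces of codimension $j$. As $n=d-1+2k+j$, we obtain
\[
w_k\le\frac{\qb nj}{\qb{k+j}j}\cdot\frac{\qb{d-1+k}{d-1}}{\qb n{d-1}}=\prod_{s=j+1}^{d-1}\frac{q^{k+s}-1}{q^{2k+s}-1}\le q^{-k(d-1-j)}.\qedhere
\]
\end{proof}

\begin{lem}\label{lem-main}
Let $m\ge2$, let $(u,c)$ be $(6,\frac5{56})$ or $(5,\frac5{28})$, and let $d>u$. Then
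\[
\frac{w_0}2+c\sum_{k\ge1}w_kq^{-2k}>1-\theta_m.
\]
\end{lem}

\begin{proof}
Let $k_0$ be the least positive integer with $m+1-2k_0<u$. For $k=k_0+s$ and $j=m+1-2k$ we have $d-1-j\ge2s+1$. So Lemma \ref{lem-pack} gives
\[
\sum_{k\ge k_0}w_k\le2^{-5}+\sum_{s\ge0}2^{-(k_0+s)(2s+1)}.
\]
This is less than $0.55$ if $k_0=1$, and less than $0.29$ if $k_0\ge2$.

Suppose $k_0\ge2$, so that $m\ge6$. For $1\le k<k_0$ we have $cq^{-2k}\ge c\,2^{u-1}q^{-m}=\frac{20}7q^{-m}$, and also $\frac12\ge\frac{20}7q^{-m}$. The left side of the claim therefore exceeds $0.71\cdot\frac{20}7q^{-m}>\frac32q^{-m}>1-\theta_m$.

Suppose $k_0=1$. If $m\ge3$, then $w_0/2>0.225>\frac{23}{128}\ge1-\theta_m$. If $m=2$, then Lemma \ref{lem-pack} gives $w_0>1-2^{-4}-2^{-5}$, so $w_0/2>\frac{29}{64}>\frac{11}{32}\ge1-\theta_2$.
\end{proof}

The first coefficients need a separate estimate. Put
\[
W=|\HH|,\qquad N=\sum_{H\in\HH}\qb{\dim H}{d-3}.
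\]
We shall use that a hyperplane of dimension $h$ and excess $k$ satisfies
\begin{equation}\label{eq-hk}
\qb h{d-3}\Big/\qb h{d-1}=\frac{[d-1][d-2]}{[k+1][k+2]}.
\end{equation}

\begin{lem}\label{lem-first}
If $d\ge4$, then $W^2>4N$. If $d\ge5$, then $W>[n]$ and $(W-[n])^2>4N$.
\end{lem}

\begin{proof}
Put $\kappa=\lfloor(m-1)/2\rfloor$ and $w=w_0+\dots+w_\kappa$. If $k>\kappa$, then $m+1-2k\le1$. So Lemma \ref{lem-pack} gives $w\ge1-2^{2-d}-2^{1-d}$. This is at least $\frac58$, and at least $\frac{13}{16}$ when $d\ge5$. Let
\[
R=\qb n{d-1}\Big/\qb{d-1+\kappa}{d-1}=\prod_{s=1}^{d-1}\frac{[m+1+s]}{[\kappa+s]},\qquad E=\qb{d-1+\kappa}{d-3}.
\]
Counting the hyperplanes of excess at most $\kappa$ gives $W\ge wR$. Each of them contributes at most $E$ to $N$. Since \eqref{eq-hk} decreases with $k$, the others contribute at most $(1-w)RE$ in total. Hence $N\le WE/w$.

We claim that $R\ge16E$. If $\kappa=0$, then $R\ge\qb{d+1}2>q^4E$. In general each factor of $R$ is at least $q^{\kappa+2}$, while $E<4q^{(d-3)(\kappa+2)}$ because $\prod_{s\ge1}(1-2^{-s})>\frac14$. This proves the claim for $\kappa\ge1$. It follows that $W^2\ge16w^2N>4N$.

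Now let $d\ge5$. The last factor of $R$ exceeds $[n]q^{-(d-1+\kappa)}$, so $R>[n]q^{(\kappa+1)(d-3)}\ge4[n]$. Thus $[n]<W/(4w)$, and $(W-[n])^2\ge(4w-1)^2N\ge\frac{81}{16}N$.
\end{proof}

\subsection{Real zeros}

For a polynomial $f(t)=\sum_{i=0}^sa_it^i$ with positive coefficients, put $R_i(f)=a_i/a_{i-1}$. Part (a) of the next lemma is the criterion of Hutchinson \cite{Hut} and Kurtz \cite{Kurtz}. Part (b) comes from the same argument.

\begin{lem}\label{lem-kurtz}
Let $f,g,\hat f,\hat g$ be polynomials with positive coefficients.
\begin{itemize}
\item[(a)] If $R_i(f)>4R_{i+1}(f)$ for $1\le i<\deg f$, then the zeros of $f$ are negative and simple.
\item[(b)] Let $\deg f-\deg g\in\{0,1\}$. Suppose that $\frac{21}{32}\hat f\le f\le\hat f$ and $\frac{21}{32}\hat g\le g\le\hat g$ coefficientwise, and that each term of the list $R_1(\hat f),R_1(\hat g),R_2(\hat f),R_2(\hat g),\dots$ is at least four times the next. Then the zeros of $f$ and $g$ are negative and strictly interlace.
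\end{itemize}
\end{lem}

\begin{proof}
Write $R_i=R_i(f)$, with $R_0=\infty$ and $R_{s+1}=0$, and suppose that the $R_i$ decrease. If $1/R_i<y<1/R_{i+1}$, then the terms $a_jy^j$ increase up to $j=i$ and then decrease. Hence
\begin{equation}\label{eq-sign}
(-1)^if(-y)\ge a_iy^i\Bigl(1-\frac1{R_iy}-R_{i+1}y\Bigr).
\end{equation}
Taking $y=(R_iR_{i+1})^{-1/2}$ for $1\le i<s$ produces $s$ sign changes of $f$ on $(-\infty,0]$. This proves (a).

In (b) we have $R_i/R_{i+1}\ge16(\frac{21}{32})^2>\frac{25}4$. By \eqref{eq-sign}, $f(-y)$ changes sign between $y=4/(5R_i)$ and $y=5/(4R_i)$ for $1\le i\le s$. The same holds for $g$. Each term of $R_1(f),R_1(g),R_2(f),\dots$ is at least $4(\frac{21}{32})^2>\frac{25}{16}$ times the next. So these intervals are disjoint and belong alternately to $f$ and $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-P}]
Write $P_M(t)=\sum_i a_it^i$ and $\delta=\lfloor(d-1)/2\rfloor$. Since $a_0=1$ and $a_i\ge0$, any real zero is negative. We may assume $d\ge5$.

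Let $N_0$ be the number of hyperplanes of excess zero, and let $N_+$ be the sum of $\qb{\dim H}{d-3}$ over the others. Define
\[
b_1=W,\qquad b_i=N_0K_{d,i}+N_+K_{d-2,i-1}\quad(2\le i\le\delta).
\]
By \eqref{eq-P}, for $i\ge1$,
\begin{equation}\label{eq-ai}
a_i=\sum_Hc^{i-1}_{k_H+1,d-2}-\Bigl(\qb n{d-1}K_{d,i}-c^i_{m,d}\Bigr).
\end{equation}
A hyperplane of excess zero contributes $K_{d,i}$ to the sum. By Lemma \ref{lem-c}, for $i\ge2$ a hyperplane of dimension $h$ and excess $k\ge1$ contributes between $\theta_{k+1}$ and $1$ times $\qb h{d-3}K_{d-2,i-1}$. The same lemma bounds the bracket between $0$ and $(1-\theta_m)\qb n{d-1}K_{d,i}$. In particular $a_i\le b_i$ for $1\le i\le\delta$.

Now $a_1=W-[n]$ and $a_2\le b_2\le N$, so Lemma \ref{lem-first} gives $a_1>0$ and $a_1^2>4a_0a_2$. This settles $d=5,6$. From now on let $d\ge7$.

For $i\ge2$, it follows from \eqref{eq-K} and \eqref{eq-hk} that
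\begin{equation}\label{eq-omega}
\omega_k:=\frac{\qb h{d-3}K_{d-2,i-1}}{\qb h{d-1}K_{d,i}}=q^{-2k-2}\varphi(d-i-2)\,\frac{\theta_{i-1}}{\theta_{k+1}}\ge\frac38\cdot\frac{q^{-2k}}{\theta_{k+1}}.
\end{equation}

First suppose $m\ge2$. For $2\le i\le\delta$, the bounds above give
\begin{equation}\label{eq-half}
\frac{a_i-b_i/2}{\qb n{d-1}K_{d,i}}\ge\frac{w_0}2+\sum_{k\ge1}w_k\Bigl(\theta_{k+1}-\frac12\Bigr)\omega_k-(1-\theta_m).
\end{equation}
Since $\theta_{k+1}\ge\frac{21}{32}$, we have $(\theta_{k+1}-\frac12)\omega_k\ge\frac5{21}\cdot\frac38q^{-2k}=\frac5{56}q^{-2k}$. So Lemma \ref{lem-main} gives $a_i>b_i/2$.

Let $2\le i<\delta$. We have $b_i/b_{i-1}\ge\rho_{d,i-1}$. This follows from \eqref{eq-r3} if $i\ge3$, and from $\qb h{d-3}\ge\qb{d-1}2>\rho_{d,1}$ if $i=2$. On the other hand, \eqref{eq-r3} and two uses of \eqref{eq-r1} give
\[
b_{i+1}/b_i\le\rho_{d-2,i-1}<q^{-4}\rho_{d,i-1}.
\]
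Therefore
\begin{equation}\label{eq-final}
a_i^2>\tfrac14b_i^2>\tfrac14q^4b_{i-1}b_{i+1}\ge4a_{i-1}a_{i+1}.
\end{equation}

Now suppose $m=1$. Here we replace $b_i$ by $c^i_{1,d}=K_{d+2,i+1}$. The new sequence satisfies $b_i^2>q^4b_{i-1}b_{i+1}$, by \eqref{eq-r1} and \eqref{eq-r2}. By Lemma \ref{lem-pack}, either $a_i=b_i$ for all $i$, or exactly one hyperplane has positive excess. In the latter case it has dimension $d$, we have $w_1<2^{-5}$, and
\[
a_i=b_i-[d]K_{d,i}+c^{i-1}_{2,d-2}.
\]
Lemma \ref{lem-c} gives $[d]K_{d,i}\le w_1b_i/\theta_1<b_i/12$, so $a_i>b_i/2$. Moreover $c^{i-1}_{2,d-2}\le[d]K_{d,i}$. This is clear for $i=1$, and for $i\ge2$ it follows from $\omega_1\le q^{-4}[3]/\theta_2<1$. So $a_i\le b_i$, and \eqref{eq-final} holds again.

In both cases $a_0,\dots,a_\delta$ are positive, and Lemma \ref{lem-kurtz}(a) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-int} for $P_{m,d}$]
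There is nothing to prove for $d\le3$. For $d\ge4$ we apply Lemma \ref{lem-kurtz}(b) to $f=P_{m,d}$ and $g=P_{m,d-1}$. If $m=1$, take $\hat f=f$ and $\hat g=g$. Then $R_i(f)=\rho_{d+2,i}$ and $R_i(g)=\rho_{d+1,i}$, and \eqref{eq-r1} and \eqref{eq-r2} give the hypothesis.

If $m\ge2$, take $\hat f=1+\qb n{d-1}\sum_{i\ge1}K_{d,i}t^i$, and define $\hat g$ in the same way with $(n-1,d-1)$ in place of $(n,d)$. Lemma \ref{lem-c} gives the coefficientwise bounds. The list of ratios is
\[
\qb n{d-1},\ \qb{n-1}{d-2},\ \rho_{d,1},\ \rho_{d-1,1},\ \rho_{d,2},\ \dots
\]
The first quotient of consecutive terms is $[n]/[d-1]>q^2$. The second exceeds $\qb d2/\qb{d-1}2>q^2$. The rest exceed $q^2$ by \eqref{eq-r1} and \eqref{eq-r2}.
\end{proof}

\subsection{Ordinary paving matroids}

In this subsection $q=1$, so Lemma \ref{lem-pack} gives no useful bound. Put $K_d(t)=tP_{1,d-2}(t)=\sum_iK_{d,i}t^i$, where $K_{d,i}=0$ for $i\ge d/2$.

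\begin{lem}\label{lem-asym}
For fixed $d\ge5$ and $n\to\infty$, we have coefficientwise
\[
P_{n-d,d}(t)=\binom n{d-1}K_d(t)-\binom n{d-2}\bigl(K_d(t)-K_{d-1}(t)\bigr)+O(n^{d-3}).
\]
\end{lem}

\begin{proof}
For a fixed partition $\mu$ of $r$, the Pieri and branching rules give
\[
f^{(n-r,\mu)}=f^\mu\binom nr-f^\mu\binom n{r-1}+O(n^{r-2}).
\]
Apply this in Theorem \ref{thm-known}. The term $b=d-2i-1$ has $r=d-1$ and $f^\mu=K_{d,i}$. The preceding term, if present, has $r=d-2$ and $f^\mu=K_{d-1,i}$. The remaining terms are $O(n^{d-3})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-design}]
Suppose that for infinitely many $d$ all paving matroids of rank $d$ have real-rooted $P_M(t)$, and yet there are infinitely many systems $S(d-1,\ell,n)$ with $\ell<n\le C\ell^2$. For each such $d\ge7$, choose a sequence of systems with $\ell\to\infty$ and $n/\ell^2\to\lambda_d$. By Fisher's inequality, $\lambda_d\in[1,C]$. Passing to a subsequence of the ranks, we may assume that $\lambda_d\to\lambda\ge1$.

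Consider the Bessel-type function $J(s)=\sum_{j\ge0}s^j/(j!(j+1)!)$. It satisfies $sJ''+2J'=J$, and it has a simple zero $s_0<0$. Put $\alpha=-\lambda s_0>0$.

Fix $d$. In each system, choose $\lfloor\frac\alpha d\binom n{d-2}/\binom\ell{d-1}\rfloor$ blocks and replace each of them by all of its $(d-1)$-subsets. The resulting family is the set of hyperplanes of a paving matroid $M$. The number of chosen blocks tends to infinity, but is a vanishing proportion of all blocks. So asymptotically $M$ has $\frac\alpha d\binom n{d-2}$ hyperplanes of size $d-1$ and $\binom n{d-1}/\binom\ell{d-1}$ hyperplanes of size $\ell$. Apply \eqref{eq-P}, and use Lemma \ref{lem-asym} for both $P_{n-d,d}$ and $P_{\ell-d+2,d-2}$. We find that $P_M(t)/\binom n{d-2}$ tends to
\[
G_d(t)=\frac\alpha dK_d(t)+\lambda_d(d-2)\,tK_{d-2}(t)-\bigl(K_d(t)-K_{d-1}(t)\bigr).
\]
This polynomial is nonzero, and it is real-rooted because it is a limit of real-rooted polynomials.

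Now let $d\to\infty$. By \eqref{eq-K}, $d^{2-2i}K_{d,i}$ is at most $1/(i!(i-1)!)$ and tends to this value. Also, for $i<d/2$,
\[
K_{d,i}-K_{d-1,i}=\frac{2(i-1)(d-i-1)}{(d-1)(d-i-2)}K_{d,i}.
\]
By dominated convergence, the real-rooted polynomials $d^3G_d(s/d^2)/s$ converge locally uniformly to
\[
F(s)=(\alpha+\lambda s)J(s)-2sJ'(s).
\]
So $F$ satisfies Laguerre's inequality $F'^2-FF''\ge0$ on the real line. The differential equation gives $F'=(\lambda-2)J+(\alpha+\lambda s+2)J'$. At $s_0$ we therefore have
\[
F=-2s_0J',\qquad F'=2J',\qquad F''=(2\lambda-2-4/s_0)J'.
\]
Thus $F'^2-FF''=4\bigl((\lambda-1)s_0-1\bigr)J'(s_0)^2<0$ at $s_0$, a contradiction.
\end{proof}

\section{The $Z$-polynomials}\label{sec-Z}

We return to $q\ge2$, and prove Theorem \ref{thm-Z} and the second half of Theorem \ref{thm-int}.

\subsection{Polynomial coefficients}

Comparing coefficients of $t^{d-i}$ in \eqref{eq-Zdef} and using symmetry, we get
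\begin{equation}\label{eq-zc}
z^i_{m,d}=\sum_{j=0}^{\min(i-1,d-i)}\qb n{d-i-j}c^j_{m,i+j}\qquad(1\le i\le d).
\end{equation}
For $m=1$, formula \eqref{eq-K} and the $q$-Vandermonde identity give
\[
z^i_{1,d}=\frac1{[i]}\qb{d+1}{i+1}\sum_jq^{j(j+1)}\qb{d-i}j\qb i{i-1-j}=\frac1{[i]}\qb{d+1}{i+1}\qb d{i-1}.
\]
So for $1\le i\le d-1$, with the convention $Z_{1,0}=1$,
\begin{equation}\label{eq-L}
L_{d,i}:=z^{i-1}_{1,d-2}=\frac{[d-1]!\,[d-2]!}{[i-1]!\,[i]!\,[d-i-1]!\,[d-i]!}.
\end{equation}

\begin{lem}\label{lem-z}
For $m\ge1$ and $1\le i\le d-1$, we have $\theta_m\qb n{d-1}L_{d,i}\le z^i_{m,d}\le\qb n{d-1}L_{d,i}$. The upper bound is attained for $i=1$.
\end{lem}

\begin{proof}
The case $i=1$ is immediate from \eqref{eq-zc}. Let $i\ge2$. By Lemma \ref{lem-c}, each term of \eqref{eq-zc} with $j\ge1$ lies between $\theta_m$ and $1$ times
\[
\qb n{d-i-j}\qb{m+i+j}{i+j-1}c^{j-1}_{1,i+j-2}=\qb n{d-1}\qb{d-1}{d-i-j}c^{j-1}_{1,i+j-2}.
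\]
By \eqref{eq-zc} for $z^{i-1}_{1,d-2}$, these numbers add up to $\qb n{d-1}L_{d,i}$. This proves the lower bound. The term $j=1$ falls short of its upper bound by exactly $\qb n{d-i-1}[m+i+1]=\qb n{d-i}[d-i]$. This is at least the term $j=0$, and the upper bound follows.
\end{proof}

For $1\le i\le d-2$ let $\sigma_{d,i}=L_{d,i+1}/L_{d,i}=[d-i][d-i-1]/([i][i+1])$. Then $\sigma_{d,1}=\qb{d-1}2$, and whenever the ratios are defined,
\begin{equation}\label{eq-s}
\frac{\sigma_{d,i}}{\sigma_{d-1,i}}=\varphi(d-i-2),\qquad
\frac{\sigma_{d-1,i-1}}{\sigma_{d,i}}=\varphi(i-1),\qquad
\frac{\sigma_{d-2,i-1}}{\sigma_{d,i}}=\frac{\varphi(i-1)}{\varphi(d-i-2)}.
\end{equation}
The first two quotients exceed $q^2$. The third is at least $1$ when $2i\le d-1$.

\subsection{Real zeros}

For ranks at most six we use the $\gamma$-positivity theorem of Ferroni, Matherne, Stevens, and Vecchi.

\begin{thm}[\cite{FMSV}]\label{thm-gamma}
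For a loopless matroid $M$ of rank $d$, we have $Z_M(t)=(1+t)^d\,\Gamma\bigl(t/(1+t)^2\bigr)$, where $\Gamma$ has degree at most $\lfloor d/2\rfloor$ and nonnegative coefficients.
\end{thm}

In particular the coefficients of $Z_M(t)$ are unimodal. If $\Gamma$ is real-rooted, then $Z_M(t)$ is a product of factors $1+t$ and $(1+t)^2+rt$ with $r>0$, so its zeros are negative.

\begin{proof}[Proof of Theorem \ref{thm-Z}]
For $d\le3$ we have $\deg\Gamma\le1$, so let $d\ge4$. Write $Z_M(t)=\sum_i a_it^i$. With $N_0$ and $N_+$ as before, define
\[
b_1=W,\qquad b_i=N_0L_{d,i}+N_+L_{d-2,i-1}\quad(2\le i\le d-2).
\]
By \eqref{eq-Z}, formula \eqref{eq-ai} holds with $z$ and $L$ in place of $c$ and $K$. By Lemma \ref{lem-z}, so do the bounds that follow it. Hence $a_i\le b_i$. As $a_1=W$ and $b_2=N$, Lemma \ref{lem-first} gives $a_1^2>4a_0a_2$.

We claim that $a_i^2>4a_{i-1}a_{i+1}$ when $d\ge7$ and $2\le i\le d/2$, and also when $(d,i)=(6,2)$. By \eqref{eq-hk} and \eqref{eq-L}, the analogue of \eqref{eq-omega} for $2\le i\le d-2$ is
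\[
\omega_k:=\frac{\qb h{d-3}L_{d-2,i-1}}{\qb h{d-1}L_{d,i}}=\frac{\theta_{i-1}\theta_{d-i-1}}{\theta_{d-3}}\cdot\frac{q^{-2k}}{\theta_{k+1}}.
\]
The first factor on the right lies between $\frac38$ and $1$. Indeed, it equals $\theta_1$ for $i=2$ and $i=d-2$, and otherwise it is at least $\theta_2^2>\frac38$.

Suppose $m\ge2$. Inequality \eqref{eq-half} holds with $L$ in place of $K$. For $d\ge7$, Lemma \ref{lem-main} with $u=6$ then gives $a_i>b_i/2$. For $(d,i)=(6,2)$, each hyperplane contributes exactly $\qb h{d-3}$ to $a_2$. So $\theta_{k+1}-\frac12$ may be replaced by $\frac12$ in \eqref{eq-half}. Since $\frac12\omega_k\ge\frac3{16}q^{-2k}>\frac5{28}q^{-2k}$, Lemma \ref{lem-main} with $u=5$ gives $a_2>b_2/2$. By \eqref{eq-s}, and by $\qb h{d-3}\ge\sigma_{d,1}$ when $i=2$, we have
\[
b_i/b_{i-1}\ge\sigma_{d,i-1},\qquad b_{i+1}/b_i\le\max(\sigma_{d,i},\sigma_{d-2,i-1})<q^{-4}\sigma_{d,i-1}.
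\]
The claim follows as in \eqref{eq-final}.

Suppose $m=1$, and replace $b_i$ by $z^i_{1,d}=L_{d+2,i+1}$. Then $b_i^2>q^4b_{i-1}b_{i+1}$ by \eqref{eq-s}. For $1\le i\le d-2$, either $a_i=b_i$ or $a_i=b_i-[d]L_{d,i}+z^{i-1}_{2,d-2}$. Since $w_1<2^{-5}$, Lemma \ref{lem-z} gives $[d]L_{d,i}<b_i/12$. Since $\omega_1\le q^{-2}/\theta_2<1$, we have $z^{i-1}_{2,d-2}\le[d]L_{d,i}$. Thus $b_i/2<a_i\le b_i$, and the claim follows again.

For $d\ge7$, the symmetry $a_i=a_{d-i}$ extends the inequality to all $1\le i\le d-1$, and Lemma \ref{lem-kurtz}(a) applies.

It remains to treat $4\le d\le6$. Here $a_3\ge a_4\ge a_5\ge a_6$ by unimodality, where $a_i=0$ for $i>d$. At $y_1=2/a_1<1$ we get
\[
Z_M(-y_1)\le-1+4a_2/a_1^2<0.
\]
If $d=6$, put $y_2=2a_1/a_2$. The inequalities already proved give $y_1<y_2<1$ and
\[
Z_M(-y_2)>a_2y_2^2\Bigl(\frac12-\frac{2a_1a_3}{a_2^2}\Bigr)>0.
\]
So $Z_M(t)$ has at least $\lfloor d/2\rfloor-1$ distinct zeros in $(-1,0)$. The map $t\mapsto t/(1+t)^2$ is injective on this interval, so $\Gamma$ has at least that many real zeros. Its degree is at most $\lfloor d/2\rfloor$, and hence it is real-rooted.
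\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-int} for $Z_{m,d}$]
For $d=2$ the polynomials are $1+t$ and $1+[n]t+t^2$, whose zeros strictly interlace. For $d\ge3$ we apply Lemma \ref{lem-kurtz}(b) to $f=Z_{m,d}$ and $g=Z_{m,d-1}$. If $m=1$, take $\hat f=f$ and $\hat g=g$. Then $R_i(f)=\sigma_{d+2,i}$ and $R_i(g)=\sigma_{d+1,i}$, and \eqref{eq-s} gives the hypothesis.

If $m\ge2$, take $\hat f=1+t^d+\qb n{d-1}\sum_{i=1}^{d-1}L_{d,i}t^i$, and define $\hat g$ with $(n-1,d-1)$ in place of $(n,d)$. Lemma \ref{lem-z} gives the coefficientwise bounds. Both polynomials are palindromic, so $R_i(\hat g)/R_{i+1}(\hat f)=R_{d-i}(\hat f)/R_{d-i}(\hat g)$. It therefore suffices to show that $R_i(\hat f)/R_i(\hat g)>q^2$ for $1\le i\le d-1$. For $i=1$ this quotient is $[n]/[d-1]$. For $2\le i\le d-2$ it is $\varphi(d-i-1)$. For $i=d-1$ it is $\qb{n-1}{d-2}/\qb{d-1}2\ge\qb d2/\qb{d-1}2$. Each of these exceeds $q^2$.
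\end{proof}

\begin{thebibliography}{99}

\bibitem{BHMPW} T. Braden, J. Huh, J. P. Matherne, N. Proudfoot, and B. Wang, Singular Hodge theory for combinatorial geometries, arXiv:2010.06088.

\bibitem{BV} T. Braden and A. Vysogorets, Kazhdan-Lusztig polynomials of matroids under deletion, \emph{Electron. J. Combin.} 27 (2020), Paper 1.17.

\bibitem{CL} R. Cheng and S. Liu, Kazhdan-Lusztig polynomials of matroids need not be unimodal, arXiv:2607.24186.

\bibitem{Eb} J. N. Eberhardt, Condensed configurations and valuative matroid invariants, arXiv:2609.20903.

\bibitem{EPW} B. Elias, N. Proudfoot, and M. Wakefield, The Kazhdan-Lusztig polynomial of a matroid, \emph{Adv. Math.} 299 (2016), 36--70.

\bibitem{EV} T. Etzion and A. Vardy, Error-correcting codes in projective space, \emph{IEEE Trans. Inform. Theory} 57 (2011), 1165--1173.

\bibitem{FMSV} L. Ferroni, J. P. Matherne, M. Stevens, and L. Vecchi, Hilbert-Poincar\'e series of matroid Chow rings and intersection cohomology, \emph{Adv. Math.} 449 (2024), 109733.

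\bibitem{FNV} L. Ferroni, G. D. Nasr, and L. Vecchi, Stressed hyperplanes and Kazhdan-Lusztig $\gamma$-positivity for matroids, arXiv:2110.08869.

\bibitem{Ind} A. L. L. Gao, E. Y. H. Li, M. H. Y. Xie, A. L. B. Yang, and Z.-X. Zhang, Induced log-concavity of equivariant matroid invariants, preprint, 2023.

\bibitem{GLXYZ} A. L. L. Gao, L. Lu, M. H. Y. Xie, A. L. B. Yang, and P. B. Zhang, The Kazhdan-Lusztig polynomials of uniform matroids, arXiv:1806.10852.

\bibitem{GPYe} K. Gedeon, N. Proudfoot, and B. Young, The equivariant Kazhdan-Lusztig polynomial of a matroid, \emph{J. Combin. Theory Ser. A} 150 (2017), 267--294.

\bibitem{GPYs} K. Gedeon, N. Proudfoot, and B. Young, Kazhdan-Lusztig polynomials of matroids: a survey of results and conjectures, \emph{S\'em. Lothar. Combin.} 78B (2017), Art. 80.

\bibitem{Hut} J. I. Hutchinson, On a remarkable class of entire functions, \emph{Trans. Amer. Math. Soc.} 25 (1923), 325--332.

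\bibitem{Kurtz} D. C. Kurtz, A sufficient condition for all the roots of a polynomial to be real, \emph{Amer. Math. Monthly} 99 (1992), 259--263.

\bibitem{Pq} N. Proudfoot, Equivariant Kazhdan-Lusztig polynomials of $q$-niform matroids, \emph{Algebr. Comb.} 2 (2019), 613--619.

\bibitem{PXY} N. Proudfoot, Y. Xu, and B. Young, The $Z$-polynomial of a matroid, \emph{Electron. J. Combin.} 25 (2018), Paper 1.26.

\bibitem{XZ} M. H. Y. Xie and P. B. Zhang, Real-rootedness of the $Z$-polynomials of sparse paving matroids and strict interlacing for uniform matroids, arXiv:2609.07636.

\bibitem{Zhang} P. B. Zhang, Real-rootedness of Kazhdan-Lusztig polynomials of sparse paving matroids, arXiv:2610.07099.

\end{thebibliography}
\end{document}
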